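\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\First}{\mathsf f}
\newcommand{\hmin}{\underline h}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\br}{br}

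\title[Eigenvalues without recognizability or decisiveness]
{Continuous eigenvalues of S-adic subshifts without recognizability or decisiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symbolic dynamics; $S$-adic shifts; eigenvalues; recognizability;
coboundaries; extension graphs; topological rank}
\subjclass[2020]{37B10, 68R15}

\begin{document}

\begin{abstract}
We characterize the continuous eigenvalues of an infinite minimal subshift in
terms of an arbitrary primitive directive sequence generating it. This removes
the recognizability assumption from the criterion of Berth\'e, Cecchi Bernales
and Espinoza, and the positivity assumption from its summable form. The new
criterion adds at most $d-1$ congruences at a level with $d$ letters. If these
are omitted, one obtains a group containing the eigenvalue group with index at
most $d-1$ in alphabet rank $d$, and this bound is optimal. We also prove that
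the characterization by letter-coboundaries, known for decisive sequences and
for bounded alphabets, holds for every primitive recognizable representation of
a subshift of finite topological rank. In particular it holds in non-superlinear
complexity. We show that it can fail below every superlinear complexity bound.
\end{abstract}

\maketitle

\section{Introduction}

The continuous eigenvalues of a minimal system form a group which determines its
maximal equicontinuous factor. For a subshift with a hierarchical description,
one would like to read this group from the lengths of the building blocks. This
was done for primitive substitutions by Dekking \cite{Dek} and Host \cite{Host}.
For minimal Cantor systems given by properly ordered Bratteli diagrams, criteria
were obtained in \cite{CDHM,BDM}, and a general one by Durand, Frank and Maass
\cite{DFM}.

We consider here subshifts $X$ generated by a \emph{directive sequence}
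$\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ of morphisms which need not
be proper. Following partial results in \cite{BCY,BMY,Mer}, Berth\'e, Cecchi
Bernales and Espinoza \cite{BCE} obtained the most general criteria we know of in
this setting. Put $h_n(u)=|\tau_0\cdots\tau_{n-1}(u)|$. Their main theorem
\cite[Theorem 4.1]{BCE} states that, if $\btau$ is primitive and
\emph{recognizable}, then $\alpha$ is an additive eigenvalue if and only if there
are maps $\rho_n\colon\cA_n\to\R$ with
\begin{equation}\label{eq:intro}
 \sup\big\|\rho_n(u_0)+\alpha h_n(u_0\cdots u_{k-1})-\rho_n(u_k)\big\|
 \longrightarrow0,
\end{equation}
where $u_0\cdots u_k$ ranges over the language of level $n$. For \emph{positive}
sequences they replace \eqref{eq:intro} by the convergence of a series. For
\emph{decisive} sequences, and for sequences with \emph{bounded alphabets}, they
show that the $\rho_n$ can be taken to define letter-coboundaries. This last form
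has since been applied to linear involutions \cite{AEM}.

These hypotheses concern the representation and not the subshift.
Recognizability can be lost when one applies a morphism or a factor map. In
finite alphabet rank it fails at only finitely many levels \cite{BSTY,DDMP}, but
one such level is enough to make the criterion false (Example~\ref{ex:index}).
Decisiveness can be restored by a block presentation \cite{BCE}, at the cost of
changing the alphabets, the matrices and the coboundaries.

\subsubsection*{Main results}
Theorem~\ref{thm:main} characterizes the eigenvalues for \emph{every} primitive
directive sequence generating an infinite subshift. Let $y$ be the
lexicographically largest one-sided word of $X$. Call $(a,k)$ an \emph{anchor} of
level $n$ if $y$ can be read from position $k$ of the block of level $n$ indexed
by $a$. Then $\alpha$ is an eigenvalue if and only if \eqref{eq:intro} can be
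achieved with $\|\rho_n(a)+k\alpha\|\to0$ uniformly on anchors. There are at most
$|\cA_n|-r_n$ anchors, where $r_n$ is the number of components of the extension
graph of the empty word at level $n$. The theorem also has a summable form, whose
terms involve one morphism at a time and which needs no positivity.

Theorem~\ref{thm:index} bounds the error made by ignoring the anchors. The
numbers $\alpha$ satisfying \eqref{eq:intro} form a group $E(\btau)$ containing
the eigenvalue group $E(X)$, and
\[
 [E(\btau):E(X)]\le\liminf_{n\to\infty}\,(|\cA_n|-r_n).
\]
In alphabet rank $d$ the index is thus at most $d-1$, and this value is attained.
The same count shows that a factor map from a minimal subshift of topological
rank $d$ onto an infinite subshift is generically at most $(d-1)$-to-one
(Corollary~\ref{cor:factor}). This is optimal, and improves the bound $d$ of
Espinoza \cite[Theorem 1.5]{Esp}.

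Theorem~\ref{thm:cob} extends the characterization by letter-coboundaries
\cite[Theorem 5.1]{BCE} to all sequences of finite \emph{spread}
(Definition~\ref{def:spread}). These include the decisive sequences and those of
finite alphabet rank, recognizable or not. They also include all primitive
recognizable representations of a subshift of finite topological rank, however
large their alphabets. So this characterization holds for all such
representations when the complexity satisfies $\liminf p_X(N)/N<\infty$.
Theorem~\ref{thm:sharp} shows that no superlinear bound on $p_X$ suffices.
Measurable eigenvalues are not considered in this article.

\subsubsection*{Overall strategy}
Without recognizability the towers overlap, and an eigenfunction cannot be
defined floor by floor. We work instead with the return times $j$ of $y$ to its
long prefixes. Under \eqref{eq:intro}, the points $j\alpha$ cluster modulo $1$
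around one value per anchor. Their limit set is a closed subgroup of the circle,
which is trivial exactly when $\alpha$ is an eigenvalue. Running this argument on
a torus bounds the index by the number of anchors.

The count of anchors uses two ideas from elsewhere. Lexicographic maxima locate
critical positions, as in the proof of the critical factorization theorem by
Crochemore and Perrin \cite{CP}. By itself this gives one anchor per letter, the
analogue of the classical bound on disjoint interpretations
\cite[Theorem 8.3.1]{Lot}. We save one anchor per component by linking the maxima
of the towers into paths. This step is inspired by the stackings of Louder and
Wilton \cite{LW}. The value $d-1$ agrees with what a question of Karhum\"aki and
Ma\v nuch \cite{KM} on disjoint factorizations predicts.

Coboundaries exist when the eigenfunction has small oscillation over each
component of the extension graph. In a large component, small errors may add up.
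We show that the adjacencies which persist through all levels come from distinct
asymptotic pairs. By a theorem of Espinoza and Maass \cite{EM}, there are finitely
many of these in finite topological rank.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:comb} contains the two
combinatorial bounds, on anchors and on the spread. The general criterion and the
index theorem are proved in Section~\ref{sec:general}, and the coboundary
criteria in Section~\ref{sec:cob}. Section~\ref{sec:examples} shows that the
results are sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts and eigenvalues}
We write $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. For a
subshift $X\subseteq\cA^\Z$ with shift $S$, we denote by $\cL(X)$ its language
and by $p_X(N)$ the number of its words of length $N$. The \emph{right half} of
$x\in X$ is $x^+=x_0x_1\cdots$, and its \emph{left half} is $x_{(-\infty,0)}$. If
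$X$ is minimal and infinite, no half of a point of $X$ is periodic.

A real number $\alpha$ is an \emph{eigenvalue} of $X$ if $g\circ S=g+\alpha$ for
some continuous $g\colon X\to\T$. The eigenvalues form a group $E(X)$. Since
$g(x)-g(x')=g(S^jx)-g(S^jx')$ for all $j$, uniform continuity gives
\begin{equation}\label{eq:modulus}
 \omega_g(L)\coloneqq\sup\{\|g(x)-g(x')\|:x_{[0,L)}=x'_{[0,L)}\}
 \longrightarrow0\qquad(L\to\infty).
\end{equation}
In particular $g(x)$ depends only on $x^+$.

\subsection{Morphisms and directive sequences}
Let $\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ be a sequence of
non-erasing morphisms between finite alphabets. For $m\ge n$ put
$\tau_{n,m}=\tau_n\circ\cdots\circ\tau_{m-1}$, with $\tau_{n,n}$ the identity,
and let $\First_{n,m}(a)$ be the first letter of $\tau_{n,m}(a)$. Put
$h_n(u)=|\tau_{0,n}(u)|$ and $\hmin_n=\min_{a\in\cA_n}h_n(a)$. The subshift
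$X^{(n)}\subseteq\cA_n^\Z$ consists of the points each of whose factors occurs in
some $\tau_{n,m}(a)$. We say that $\btau$ \emph{generates} $X=X^{(0)}$.

The sequence is \emph{primitive} if for every $n$ there is $m>n$ such that all
letters of $\cA_n$ occur in every $\tau_{n,m}(a)$, and \emph{positive} if one can
always take $m=n+1$. It is \emph{proper} if, for each $n$, the words $\tau_n(a)$
have a common first letter and a common last letter. Its \emph{alphabet rank} is
$\liminf|\cA_n|$.

\emph{Throughout, $\btau$ is primitive and $X$ is infinite.} Then $\hmin_n$ is
non-decreasing and tends to infinity. Each $X^{(n)}$ is minimal, its language is
the set of factors of the words $\tau_{n,m}(a)$, and
\begin{equation}\label{eq:levels}
 X^{(n)}=\{S^k\tau_{n,m}(z):z\in X^{(m)},\ 0\le k<|\tau_{n,m}(z_0)|\}
 \qquad(m\ge n);
\end{equation}
see \cite{BD} and \cite[Lemma 4.2]{BSTY}.

\subsection{Towers, recognizability and topological rank}
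Put $B_n(a)=\{\tau_{0,n}(z):z\in X^{(n)},\ z_0=a\}$. For $C\subseteq\cA_n$ put
$B_n(C)=\bigcup_{a\in C}B_n(a)$, and let $B_n=B_n(\cA_n)$. The compact sets
$S^kB_n(a)$, with $0\le k<h_n(a)$, are the \emph{floors} of level $n$. They cover
$X$ by \eqref{eq:levels}. The sequence is \emph{recognizable} if, at each level,
floors with distinct indices $(a,k)$ are disjoint. In all cases,
\begin{equation}\label{eq:nested}
 S^{h_n(u)}B_{n+1}(a)\subseteq B_n(b)
 \quad\text{if $b\in\cA_n$ and $ub$ is a prefix of $\tau_n(a)$.}
\end{equation}
Hence $B_m(a)\subseteq B_n(\First_{n,m}(a))$, and the sets $B_n$ decrease.

A \emph{branching pair} is a pair $(x,x')\in X^2$ with equal left halves and
$x_0\ne x'_0$. The number $\br(X)$ of branching pairs is a conjugacy invariant,
because it counts the orbits of pairs of distinct, negatively asymptotic points.
We use two known results. The first may serve as the definition of topological
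rank.

\begin{theorem}[\cite{DDMP}]\label{thm:DDMP}
An infinite minimal subshift $X$ has topological rank at most $d$ if and only if
it is conjugate to a subshift generated by a primitive, proper, recognizable
sequence of alphabet rank at most $d$. If $\liminf p_X(N)/N<\infty$, then $X$ has
finite topological rank.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and the proof of Theorem 1.3]{EM}}]
\label{thm:EM}
If $X$ is generated by a sequence of alphabet rank $d$ with $\hmin_n\to\infty$,
then the branching pairs of $X$ have at most $122d^7$ distinct left halves.
\end{theorem}

\begin{lemma}\label{lem:br}
If an infinite minimal subshift $X$ has finite topological rank, then
$\br(X)<\infty$.
\end{lemma}

\begin{proof}
After a conjugacy, the set $P$ of left halves of branching pairs is finite, by
the two theorems above. Fix $p\in P$. The tree of right extensions $u$ of $p$
branches at $u$ exactly when $pu\in P$. The map $u\mapsto pu$ is injective, since
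$p$ is not periodic. So the tree has finitely many branching nodes, and finitely
many points of $X$ have left half $p$.
\end{proof}

\section{Extension graphs, anchors and spread}\label{sec:comb}

\subsection{Extension graphs and letter-coboundaries}
Let $\Gamma_n$ be the extension graph of the empty word in $X^{(n)}$. It has two
vertices $a_L,a_R$ for each $a\in\cA_n$, and an edge joining $a_L$ to $b_R$ when
$ab\in\cL(X^{(n)})$. No vertex is isolated. Let $r_n$ be its number of connected
components, and put
\[
 \kappa(\btau)=\liminf_{n\to\infty}\,(|\cA_n|-r_n).
\]
In alphabet rank $d$ we have $\kappa(\btau)\le d-1$.

Two distinct letters $b,b'\in\cA_n$ form a \emph{fork} if
$ab,ab'\in\cL(X^{(n)})$ for some letter $a$. Let $\cK_n$ be the partition of
$\cA_n$ into \emph{classes} of letters joined by chains of forks. The classes are
the sets of right vertices of the components of $\Gamma_n$, so $|\cK_n|=r_n$.
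Considering the last letter of $\tau_{n,m}(a)$, we see that
\begin{equation}\label{eq:fork}
 \text{$\First_{n,m}$ maps a fork of level $m$ to a fork of level $n$ or to a
 single letter.}
\end{equation}

A morphism $c\colon\cA_n^*\to(\R,+)$ is a \emph{letter-coboundary} of $X^{(n)}$
if there is $\rho\colon\cA_n\to\R$ with $c(a)=\rho(b)-\rho(a)$ for every
two-letter word $ab\in\cL(X^{(n)})$. This is equivalent to the definition by
return words \cite{Host,BCE}. We call $\rho$ a \emph{potential} of $c$. A map
$\rho$ is a potential of some letter-coboundary if and only if it is constant on
each class.

\subsection{Anchors}
Fix a total order on $\cA_0$ and order one-sided words lexicographically. Every
nonempty compact set of such words has a maximum. Put
\[
 y=\max\{x^+:x\in X\}.
\]

\begin{definition}
A pair $(a,k)$, with $a\in\cA_n$ and $0\le k<h_n(a)$, is an \emph{anchor} of
level $n$ if the floor $S^kB_n(a)$ contains a point with right half $y$. The set
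of these anchors is denoted by $F_n$.
\end{definition}

\begin{proposition}\label{prop:anchors}
For every $n$ we have $1\le|F_n|\le|\cA_n|-r_n$.
\end{proposition}

\begin{proof}
The floors cover $X$, so $F_n$ is nonempty. For $a\in\cA_n$ put
$w_a=\tau_{0,n}(a)$ and $M(a)=\max\{x^+:x\in B_n(a)\}$. We first claim that
\begin{equation}\label{eq:anchor}
 (a,k)\in F_n\ \Longrightarrow\ S^kM(a)=y.
\end{equation}
Indeed, $y=S^kx^+$ for some $x\in B_n(a)$. The words $x^+\le M(a)$ both begin
with $w_a$, and $k<|w_a|$. Hence $y\le S^kM(a)$, and equality holds because $y$
is maximal.

Let $K$ be a component of $\Gamma_n$. Choose $b(K)$ maximizing $M(b)$ among the
letters with $b_R\in K$. Choose $z\in X^{(n)}$ with $z_0=b(K)$ and
$\tau_{0,n}(z)^+=M(b(K))$, and put $a(K)=z_{-1}$. Then $a(K)_L\in K$, and
\begin{equation}\label{eq:link}
 M(a(K))=w_{a(K)}\,M(b(K)).
\end{equation}
To see this, note that the right-hand side is the right half of
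$\tau_{0,n}(S^{-1}z)\in B_n(a(K))$. Moreover, the right half of any point of
$B_n(a(K))$ has the form $w_{a(K)}x^+$ with $x\in B_n(b)$ and $b_R\in K$, and then
$x^+\le M(b(K))$.

Consider the directed graph on $\cA_n$ with the $r_n$ arrows $a(K)\to b(K)$. Each
vertex of $\Gamma_n$ lies in just one component, so each letter has at most one
outgoing and at most one incoming arrow. By \eqref{eq:link}, a cycle or a loop
through $a$ would make $M(a)$ periodic. The graph is therefore a disjoint union
of exactly $|\cA_n|-r_n$ directed paths, some of which may be single letters.

Let $a_1\to\cdots\to a_s$ be one of them. If $(a_i,k)$ is an anchor, then
\eqref{eq:anchor} and \eqref{eq:link} give
\[
 S^jM(a_1)=y,\qquad\text{where }j=h_n(a_1\cdots a_{i-1})+k.
\]
Distinct anchors on this path give distinct integers $j$, and two such integers
would make $y$ periodic. So each path carries at most one anchor.
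\end{proof}

\subsection{Spread}
In \cite{BCE}, $\btau$ is called \emph{decisive} if, for all $n$ and all
two-letter words $ab\in\cL(X^{(n+1)})$, the first letter of $\tau_n(b)$ is
determined by $a$ and the last letter of $\tau_n(a)$ is determined by $b$. In that
case $\First_{n,n+1}$ is constant on classes. We weaken this as follows.

\begin{definition}\label{def:spread}
The \emph{spread} of $\btau$ is
\[
 D(\btau)=\liminf_{n\to\infty}\ \min_{m\ge n}\ \max_{C\in\cK_m}|\First_{n,m}(C)|.
\]
\end{definition}

\begin{proposition}\label{prop:spread}
We always have $D(\btau)\le\kappa(\btau)+1$. If $\btau$ is decisive, then
$D(\btau)=1$. If $\btau$ is recognizable, then $D(\btau)\le\br(X)+1$.
\end{proposition}

\begin{proof}
For the first assertion take $m=n$ and use
$\sum_{C\in\cK_n}(|C|-1)=|\cA_n|-r_n$. For the second take $m=n+1$.

Suppose that $\btau$ is recognizable, and fix $n$. Let $\Phi_m$ be the set of
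ordered pairs of distinct letters of the form
$(\First_{n,m}(b),\First_{n,m}(b'))$, where $b,b'$ form a fork of level $m$. By
\eqref{eq:fork} these finite sets decrease with $m$, so they equal a fixed set
$\Phi$ for all large $m$. For such $m$ and $C\in\cK_m$, the set $\First_{n,m}(C)$
is connected by pairs from $\Phi$, and so has at most $|\Phi|+1$ elements. It
remains to prove that $|\Phi|\le\br(X)$.

Put $B_\infty=\bigcap_mB_m$. If $0<i<\hmin_m$, then $B_m\cap S^iB_m=\emptyset$ by
recognizability. Hence every orbit visits $B_\infty$ at most once.

Let $(c,c')\in\Phi$. For each large $m$, choose $z,z'\in X^{(m)}$ with
$z_{-1}=z'_{-1}$, $\First_{n,m}(z_0)=c$ and $\First_{n,m}(z'_0)=c'$. The points
$\tau_{0,m}(z)\in B_m\cap B_n(c)$ and $\tau_{0,m}(z')\in B_m\cap B_n(c')$ agree on
$[-\hmin_m,0)$. Passing to the limit along a subsequence, we obtain points
\[
 x\in B_\infty\cap B_n(c),\qquad x'\in B_\infty\cap B_n(c')
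\]
with equal left halves. They are distinct, since $B_n(c)$ and $B_n(c')$ are
disjoint. Let $j\ge0$ be the first position at which they differ, and assign to
$(c,c')$ the branching pair $(S^jx,S^jx')$. This pair determines $j$, because the
orbit of $S^jx$ visits $B_\infty$ only once. It therefore determines $x$ and $x'$,
and then $c$ and $c'$ by recognizability. So the assignment is injective.
\end{proof}

\section{Characterization of eigenvalues without recognizability}
\label{sec:general}

\subsection{Statements}
Let $\alpha\in\R$ and $\brho=(\rho_n\colon\cA_n\to\R)_{n\ge0}$. A \emph{path from
level $n$} consists of letters $a_j\in\cA_j$ for $n\le j\le m$ and words
$u_j\in\cA_j^*$ for $n\le j<m$, where $m>n$ and each $u_ja_j$ is a prefix of
$\tau_j(a_{j+1})$. Define
\begin{align*}
 \varepsilon_n(\brho,\alpha)&=\sup\big\{
  \|\rho_n(v_0)+\alpha h_n(v_0\cdots v_{k-1})-\rho_n(v_k)\|:
  v_0\cdots v_k\in\cL(X^{(n)})\big\},\\
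 \Theta_n(\brho,\alpha)&=\sup\sum_{n\le j<m}
  \|\rho_{j+1}(a_{j+1})+\alpha h_j(u_j)-\rho_j(a_j)\|,\\
 \eta_n(\brho,\alpha)&=\max\big\{\|\rho_n(a)+k\alpha\|:(a,k)\in F_n\big\},
\end{align*}
where the second supremum is over all paths from level $n$. We omit the arguments
$(\brho,\alpha)$ when they are clear.

\begin{theorem}\label{thm:main}
Let $\btau$ be a primitive directive sequence generating an infinite subshift
$X$. For $\alpha\in\R$, the following are equivalent:
\begin{enumerate}
 \item $\alpha\in E(X)$;
 \item there is $\brho$ such that $\varepsilon_n\to0$ and $\eta_n\to0$;
 \item there is $\brho$ such that $\Theta_n\to0$ and $\eta_n\to0$.
\end{enumerate}
If $\btau$ is recognizable, the condition $\eta_n\to0$ may be omitted from {\rm(2)}
and {\rm(3)}.
\end{theorem}

For recognizable $\btau$, Item (2) without $\eta_n$ is \cite[Theorem 4.1]{BCE}. In
general, let $E(\btau)$ be the set of $\alpha$ such that
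$\varepsilon_n(\brho,\alpha)\to0$ for some $\brho$. It is a group by the triangle
inequality, and it contains $E(X)$ by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:index}
Let $\btau$ be a primitive directive sequence generating an infinite subshift
$X$. Then
\[
 [E(\btau):E(X)]\le\kappa(\btau).
\]
In particular the index is at most $d-1$ if $\btau$ has alphabet rank $d$.
\end{theorem}

\begin{corollary}\label{cor:factor}
Let $X'$ be a minimal subshift of topological rank at most $d$, and let
$\pi\colon X'\to X$ be a factor map onto an infinite subshift. Then
$[E(X'):E(X)]\le d-1$, and $|\pi^{-1}(x)|\le d-1$ for all $x$ in a residual subset
of $X$.
\end{corollary}

\begin{remark}
Let $\theta_j$ be the maximum of $\|\rho_{j+1}(a)+\alpha h_j(u)-\rho_j(b)\|$ over
the letters $a$ and the prefixes $ub$ of $\tau_j(a)$. Then
$\Theta_n\le\sum_{j\ge n}\theta_j$. If $\btau$ is positive, one path can attain
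these maxima at all of its levels of a given parity, so
$\sum_{j\ge n}\theta_j\le2\Theta_n$. In this case $\Theta_n\to0$ is equivalent to
$\sum_j\theta_j<\infty$. This is a version of \cite[Theorem 4.2]{BCE} in which
each term involves $\tau_j$ alone, and not $\tau_j\tau_{j+1}$.
\end{remark}

\subsection{Preparatory lemmas}
For $L\ge1$ and $\alpha\in\R$, put
\[
 \cR_L=\{j\ge0:y_{[j,j+L)}=y_{[0,L)}\},\qquad
 \delta_L(\alpha)=\sup_{j\in\cR_L}\|j\alpha\|.
\]
Both decrease with $L$. The first lemma is a form of the standard return time
criterion (compare \cite{Host,FMN}).

\begin{lemma}\label{lem:return}
If $\delta_L(\alpha)\to0$, then $\alpha\in E(X)$.
\end{lemma}

\begin{proof}
Let $i\le i'$ be two occurrences of $y_{[0,L)}$ in some $x\in X$. By minimality
$x_{[i,i'+L)}$ occurs in $y$. So $i'-i$ is a difference of two elements of
$\cR_L$, and $\|(i'-i)\alpha\|\le2\delta_L(\alpha)$.

Let $t_L(x)$ be the first nonnegative occurrence of $y_{[0,L)}$ in $x$. The map
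$g_L(x)=-t_L(x)\alpha\in\T$ is continuous. The integers $t_L(Sx)+1$ and
$t_{L'}(x)$, for $L'\ge L$, are also occurrences of $y_{[0,L)}$ in $x$. Hence
\[
 \|g_L(Sx)-g_L(x)-\alpha\|\le2\delta_L(\alpha),\qquad
 \|g_{L'}(x)-g_L(x)\|\le2\delta_L(\alpha).
\]
So $(g_L)$ converges uniformly to an eigenfunction for $\alpha$.
\end{proof}

\begin{lemma}\label{lem:cluster}
For every $n$ there are $L\ge1$, an anchor $(a_*,k_*)\in F_n$ and a map
$j\mapsto(a(j),k(j))$ from $\cR_L$ to $F_n$ such that, for all $\alpha$, all
$\brho$ and all $j\in\cR_L$,
\[
 \big\|j\alpha-\big(\rho_n(a(j))+k(j)\alpha\big)
 +\big(\rho_n(a_*)+k_*\alpha\big)\big\|\le\varepsilon_n(\brho,\alpha).
\]
\end{lemma}

\begin{proof}
There are finitely many floors of level $n$, and they are compact. So for $L$
large, every floor containing a point $x$ with $x_{[0,L)}=y_{[0,L)}$ is indexed by
an anchor.

Choose $x\in X$ with $x^+=y$. Write $x=S^{k_*}\tau_{0,n}(z)$ with $z\in X^{(n)}$
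and $0\le k_*<h_n(z_0)$, and put $a_*=z_0$. For $j\in\cR_L$ write
\[
 k_*+j=h_n(z_{[0,i)})+k,\qquad i\ge0,\quad 0\le k<h_n(z_i).
\]
Then $S^jx\in S^kB_n(z_i)$, so $(a(j),k(j))\coloneqq(z_i,k)$ is an anchor. The
quantity to be bounded equals
$\|\rho_n(z_0)+\alpha h_n(z_{[0,i)})-\rho_n(z_i)\|$, which is at most
$\varepsilon_n$.
\end{proof}

We call an eigenfunction $g$ \emph{normalized} if it vanishes at the points with
right half $y$. By \eqref{eq:modulus}, this can be arranged by adding a constant.
We write $\omega_n=\omega_g(\hmin_n)$. This sequence decreases to $0$, and
$\diam g(B_n(a))\le\omega_n$ for all $a\in\cA_n$.

\begin{lemma}\label{lem:approx}
Let $g$ be a normalized eigenfunction for $\alpha$. If $\|g(x)-\rho_n(a)\|\le s$
for all $a\in\cA_n$ and $x\in B_n(a)$, then $\varepsilon_n\le2s$ and $\eta_n\le s$.
\end{lemma}

\begin{proof}
If $v_0\cdots v_k\in\cL(X^{(n)})$, some $x\in B_n(v_0)$ satisfies
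$S^{h_n(v_0\cdots v_{k-1})}x\in B_n(v_k)$. Evaluating $g$ at these two points
gives the first bound. If $(a,k)\in F_n$, some $x\in B_n(a)$ satisfies
$g(x)+k\alpha=0$. This gives the second.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(3)$. Let $g$ be a normalized eigenfunction. It suffices to define
$\rho_n$ at the levels where $\omega_n<1/4$. There $g(B_n(a))$ lies in a unique
shortest closed arc $I_n(a)$, of length $|I_n(a)|\le\omega_n$. Let $\rho_n(a)$ be a
lift of the initial endpoint of this arc. Lemma~\ref{lem:approx} gives
$\eta_n\le\omega_n$.

Along a path from level $n$, the inclusion \eqref{eq:nested} yields
$I_{j+1}(a_{j+1})+\alpha h_j(u_j)\subseteq I_j(a_j)$. Comparing initial endpoints,
we get
\[
 \|\rho_{j+1}(a_{j+1})+\alpha h_j(u_j)-\rho_j(a_j)\|
 \le|I_j(a_j)|-|I_{j+1}(a_{j+1})|.
\]
The right-hand sides telescope, so $\Theta_n\le\omega_n$.

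$(3)\Rightarrow(2)$. Let $vb$ be a prefix of $\tau_{n,m}(a)$, with $b$ a letter
and $m>n$. Locating this occurrence of $b$ at each intermediate level gives a path
with $a_n=b$, $a_m=a$ and $h_n(v)=\sum_jh_j(u_j)$; this is the Dumont--Thomas
decomposition \cite{DT}. Summing along the path gives
$\|\rho_m(a)+\alpha h_n(v)-\rho_n(b)\|\le\Theta_n$. Every word
$v_0\cdots v_k\in\cL(X^{(n)})$ occurs in some $\tau_{n,m}(a)$. Apply the last
bound to the prefixes ending at $v_0$ and at $v_k$, and subtract. We obtain
\begin{equation}\label{eq:epsTheta}
 \varepsilon_n\le2\Theta_n.
\end{equation}

$(2)\Rightarrow(1)$. By Lemma~\ref{lem:cluster}, for each $n$ there is $L$ with
$\delta_L(\alpha)\le\varepsilon_n+2\eta_n$. Lemma~\ref{lem:return} applies.

Finally, let $\btau$ be recognizable. By \eqref{eq:epsTheta} it is enough to show
that $\varepsilon_n\to0$ implies (1). The floors of level $n$ form a clopen
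partition, so the floor of a point is determined by its coordinates in some
window $[-N,N]$. Take $x$ with $x^+=y$ and $j\in\cR_{2N+1}$. Then $S^Nx$ and
$S^{N+j}x$ lie in the same floor. Write $S^Nx=S^k\tau_{0,n}(z)$ with
$0\le k<h_n(z_0)$, and $k+j=h_n(z_{[0,i)})+k'$ with $0\le k'<h_n(z_i)$.
Disjointness gives $(z_i,k')=(z_0,k)$. Thus $j=h_n(z_{[0,i)})$ and
$\|j\alpha\|\le\varepsilon_n$. Lemma~\ref{lem:return} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We may assume that $\kappa=\kappa(\btau)$ is finite. It suffices to show that any
$\alpha_1,\dots,\alpha_s\in E(\btau)$ generate a subgroup of $E(\btau)/E(X)$ of
order at most $\kappa$. Choose $\brho^i$ with
$\varepsilon_n(\brho^i,\alpha_i)\to0$. Put $\balpha=(\alpha_1,\dots,\alpha_s)$ and
\[
 H_L=\overline{\{j\balpha\bmod\Z^s:j\in\cR_L\}}\subseteq\T^s,\qquad
 H=\bigcap_LH_L.
\]
If $j\in\cR_L$ and $j'\in\cR_{L+j}$, then $j+j'\in\cR_L$. Hence
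$j\balpha+H\subseteq H_L$ for all $j\in\cR_L$. Taking closures and intersecting
over $L$ gives $H+H\subseteq H$. So $H$ is a closed subsemigroup of a compact
group, and it contains $0$. It is therefore a subgroup.

By Lemma~\ref{lem:cluster}, for every $n$ the set $H$ is covered by $|F_n|$ closed
balls of radius $\max_i\varepsilon_n(\brho^i,\alpha_i)$ in the maximum metric.
These radii tend to $0$. By Proposition~\ref{prop:anchors}, $|F_n|\le\kappa$ for
infinitely many $n$. Hence $|H|\le\kappa$.

The annihilator $H^\perp\subseteq\Z^s$ has index $|H|$. Let
$\mathbf m\in H^\perp$. The compact sets $H_L$ decrease to $H$, so
$\sup_{t\in H_L}\|\mathbf m\cdot t\|\to0$. This says that
$\delta_L(\mathbf m\cdot\balpha)\to0$, and Lemma~\ref{lem:return} gives
$\mathbf m\cdot\balpha\in E(X)$. The subgroup of $E(\btau)/E(X)$ generated by the
$\alpha_i$ is thus a quotient of $\Z^s/H^\perp$, which has order at most $\kappa$.
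\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
By Theorem~\ref{thm:DDMP}, we may assume that $X'$ is generated by a primitive,
proper, recognizable sequence $\btau'$ of alphabet rank at most $d$. We turn $\pi$
into a morphism in the usual way (see \cite[Lemma 2.4]{Esp}). Let $\pi$ be given
by a block map of radius $N$. After composing the first few morphisms, all the
words $\tau'_0(a)$ have a common prefix $p$ and a common suffix $s$ of length $N$.
Let $\tau_0(a)$ be the image of $s\tau'_0(a)p$ under the block map. Then
$|\tau_0(a)|=|\tau'_0(a)|$, and $\pi\circ\tau'_0=\tau_0$ on the subshift of level
$1$.

The sequence $\btau=(\tau_0,\tau'_1,\tau'_2,\dots)$, with $\cA_0$ the set of
letters of $X$, is primitive and generates $X$. At levels $n\ge1$ it has the same
heights and subshifts as $\btau'$. Hence $E(\btau)=E(\btau')=E(X')$, and
Theorem~\ref{thm:index} bounds the index.

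Take $x\in X$ with $x^+=y$. The map $\pi$ sends each floor of $\btau'$ of level
$n\ge1$ onto the floor of $\btau$ with the same index. So $\pi^{-1}(x)$ is covered
by $|F_n|$ floors of $\btau'$, and $|F_n|\le d-1$ infinitely often. By properness,
two points in one floor of $\btau'$ agree on $[-\hmin_{n-1},\hmin_{n-1}]$. Hence
$|\pi^{-1}(x)|\le d-1$.

For each $\epsilon>0$, the points whose fibre is covered by $d-1$ open sets of
diameter less than $\epsilon$ form an open set. So the points with at most $d-1$
preimages form a $G_\delta$ set. It is invariant and nonempty, hence dense.
\end{proof}

\section{Letter-coboundaries without decisiveness}\label{sec:cob}

\subsection{Statements}
We ask when there are letter-coboundaries $c_n$ of $X^{(n)}$ such that
\begin{equation}\label{eq:cob}
 \sup\big\{\|c_n(u)-\alpha h_n(u)\|:u\in\cL(X^{(n)})\big\}\longrightarrow0.
\end{equation}
If $\rho_n$ is a potential of $c_n$, this supremum equals
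$\varepsilon_n(\brho,\alpha)$.

\begin{theorem}\label{thm:cob}
Let $\btau$ be a primitive directive sequence of finite spread generating an
infinite subshift $X$. Then $\alpha\in E(X)$ if and only if there are
letter-coboundaries $c_n$ satisfying \eqref{eq:cob} and having potentials with
$\eta_n\to0$. If $\btau$ is recognizable, the condition $\eta_n\to0$ may be
omitted.
\end{theorem}

By Proposition~\ref{prop:spread}, the theorem applies to decisive sequences and to
sequences of finite alphabet rank. By the same proposition, Lemma~\ref{lem:br} and
Theorem~\ref{thm:DDMP}, it also gives the following statement, with no condition
on the alphabets or on the first and last letters of the images.

\begin{corollary}\label{cor:finiterank}
Let $X$ be an infinite minimal subshift of finite topological rank, for instance
one with $\liminf p_X(N)/N<\infty$. Let $\btau$ be any primitive recognizable
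directive sequence generating $X$. Then $\alpha\in E(X)$ if and only if there are
letter-coboundaries $c_n$ satisfying \eqref{eq:cob}.
\end{corollary}

In finite alphabet rank one coboundary is enough. For recognizable sequences with
bounded alphabets this is part of \cite[Theorem 5.2]{BCE}.

\begin{theorem}\label{thm:single}
If $\btau$ has finite alphabet rank, the coboundaries in Theorem~\ref{thm:cob} can
be chosen so that $c_m=c_n\circ\tau_{n,m}$ for some $n$ and all $m\ge n$.
\end{theorem}

\subsection{The obstruction}
Let $g$ be a normalized eigenfunction for $\alpha$, and put
\[
 \Delta_n=\max_{C\in\cK_n}\diam g(B_n(C)).
\]
The next lemma holds for any spread.

\begin{lemma}\label{lem:Delta}
Letter-coboundaries satisfying \eqref{eq:cob} exist if and only if
$\Delta_n\to0$. In that case they can be chosen to have potentials with
$\eta_n\to0$.
\end{lemma}

\begin{proof}
Let $\rho_n$ be constant on each class $C$, equal there to a lift of a point of
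$g(B_n(C))$. It is a potential, and Lemma~\ref{lem:approx} gives
$\varepsilon_n\le2\Delta_n$ and $\eta_n\le\Delta_n$.

Conversely, let $\rho_n$ be any potential and let $a,b$ lie in one class. By
minimality there are $z\in X^{(n)}$ and $i\ge0$ with $z_0=a$ and $z_i=b$. Since
$\rho_n(a)=\rho_n(b)$, we have $\|\alpha h_n(z_{[0,i)})\|\le\varepsilon_n$. So the
values of $g$ at $\tau_{0,n}(z)\in B_n(a)$ and at $\tau_{0,n}(S^iz)\in B_n(b)$ are
within $\varepsilon_n$ of each other. Hence $\Delta_n\le\varepsilon_n+2\omega_n$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
Sufficiency follows from Theorem~\ref{thm:main}. Let $\alpha\in E(X)$. By
Lemma~\ref{lem:Delta} we must show that $\Delta_m\to0$. By \eqref{eq:fork}, the
map $\First_{m,m+1}$ sends each class into a class. With \eqref{eq:nested}, this
shows that $(\Delta_m)$ is non-increasing.

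Let $b,b'$ form a fork of level $n$, with common left neighbour $a$. Both $B_n(b)$
and $B_n(b')$ meet $S^{h_n(a)}B_n(a)$. So the sets $g(B_n(b))$ and $g(B_n(b'))$,
each of diameter at most $\omega_n$, are at distance at most $\omega_n$. For
$m\ge n$ and $C\in\cK_m$, the set $\First_{n,m}(C)$ is connected by forks, and
$B_m(C)\subseteq B_n(\First_{n,m}(C))$. Therefore
\[
 \diam g(B_m(C))\le2\,|\First_{n,m}(C)|\,\omega_n.
\]
For infinitely many $n$ there is thus some $m\ge n$ with
$\Delta_m\le2D(\btau)\omega_n$. Hence $\Delta_m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $g$ be a normalized eigenfunction. The compact sets $g(B_m)$ decrease to a
nonempty set $G$. Each $g(B_m)$ is a union of $|\cA_m|$ sets of diameter at most
$\omega_m$, so $G$ is finite. Let $s_m$ be the largest distance from a point of
$g(B_m)$ to $G$; it decreases to $0$. Take $\gamma>0$ smaller than all distances
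between distinct points of $G$, and $n$ with $s_n,\omega_n<\gamma/4$.

Let $m\ge n$. Each point of $g(B_m)$ has a unique nearest point in $G$, and two
points of $g(B_m)$ at distance at most $\omega_m$ have the same one. So this
nearest point is constant on $g(B_m(a))$. Let $\rho_m(a)$ be its lift to $[0,1)$.
By the estimate on forks in the previous proof, $\rho_m$ is constant on classes.
It is therefore a potential of a letter-coboundary $c_m$.
Lemma~\ref{lem:approx} gives $\varepsilon_m\le2s_m$ and $\eta_m\le s_m$.

Since $B_m(a)\subseteq B_n(\First_{n,m}(a))$, we have
$\rho_m=\rho_n\circ\First_{n,m}$. So for every two-letter word
$ab\in\cL(X^{(m)})$,
\[
 c_m(a)=\rho_n(\First_{n,m}(b))-\rho_n(\First_{n,m}(a))=c_n(\tau_{n,m}(a)).
 \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The index bound is attained}
In this subsection $X$ is the Fibonacci subshift. It is generated by the proper
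substitution $\psi\colon0\mapsto001,\ 1\mapsto01$. We have $p_X(N)=N+1$ and
$E(X)=\Z+\frac{1+\sqrt5}2\Z$. The only rational eigenvalues are the integers, so
$(X,S^q)$ is minimal for every $q\ge1$.

\begin{example}\label{ex:index}
Fix $d\ge2$ and put $q=d-1$. The matrix of $\psi$ has determinant $1$. So there is
a power $\zeta$ of $\psi$ whose matrix is the identity modulo $q$, and such that
$\zeta(0)$ and $\zeta(1)$ have a common prefix and a common suffix of length $q$.
Let $\cB$ be the set of the $d$ words of length $q$ of $X$, viewed as an alphabet,
and let $\iota\colon\cB^*\to\{0,1\}^*$ be concatenation. Since
$|\zeta(0)|\equiv|\zeta(1)|\equiv1\pmod q$, the relation $\iota\sigma=\zeta\iota$
defines a proper substitution $\sigma$ on $\cB$. It maps the minimal subshift
$\iota^{-1}(X)\subseteq\cB^\Z$ into itself, and the lengths of all its iterated
images tend to infinity. Hence it is primitive and generates that subshift.

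Thus $\btau=(\iota,\sigma,\sigma,\dots)$ is primitive, has alphabet rank $d$ and
generates $X$. All heights at levels $n\ge1$ are multiples of $q$, so
$1/q\in E(\btau)$, with $\brho=0$. As $1/q$ has order $q$ modulo $E(X)$,
Theorem~\ref{thm:index} gives
\[
 [E(\btau):E(X)]=d-1.
\]

Now put $\iota'(w)=(w_0,0)(w_1,1)\cdots(w_{q-1},q-1)$ for $w\in\cB$. The sequence
$(\iota'\sigma,\sigma,\sigma,\dots)$ generates $X\times\Z/q\Z$. It is primitive
and proper. It is also recognizable, since the second coordinates locate the
blocks of $\iota'$ and Moss\'e's theorem \cite{Mos} applies to $\sigma$. The
projection onto $X$ therefore attains both bounds of Corollary~\ref{cor:factor}.
\end{example}

\begin{example}
Let $\cA_n$ be the set of words of length $2^n$ of $X$, and let $\tau_n$ cut a
word into its two halves. This sequence is primitive and generates $X$. Every
$2^{-n}$ lies in $E(\btau)$, so the index is infinite. Moreover the graphs
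$\Gamma_n$ are connected, as noted in the proof of \cite[Theorem 9.2]{BCE}. So all
letter-coboundaries vanish, and \eqref{eq:cob} fails for every irrational
eigenvalue. Recognizability thus cannot be removed from
Corollary~\ref{cor:finiterank}.
\end{example}

\subsection{Eigenvalues without coboundaries in low complexity}
An eigenvalue for which \eqref{eq:cob} fails in a recognizable representation was
first exhibited in \cite[Theorem 9.2]{BCE}, using a direct product of two
subshifts. We keep the mechanism of that example, namely constant length together
with connected extension graphs, and realize it just above linear complexity.

\begin{theorem}\label{thm:sharp}
Let $\alpha$ be irrational and let $\phi(N)\to\infty$. There is a primitive
recognizable directive sequence generating a subshift $X$ such that
$p_X(N)\le N\phi(N)$ for all large $N$, $\alpha\in E(X)$, and no sequence of
letter-coboundaries satisfies \eqref{eq:cob}.
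\end{theorem}

\begin{proof}
\emph{Construction.} Put $K_n=2^{n+1}$ and $\cA_n=(\Z/K_n\Z)\times\{0,1\}$. We
call the second coordinate of a letter its \emph{mark}. Define
$\chi_n\colon\T\to\Z/K_n\Z$ by $\chi_n(t)=\lfloor K_nt\rfloor$. We choose lengths
$\ell_n\ge5$ inductively, and put
\[
 q_0=1,\qquad q_{n+1}=\ell_nq_n,\qquad \beta_n=q_n\alpha,\qquad
 m_n=\lfloor K_n\beta_n\rfloor.
\]
For $(j,e)\in\cA_{n+1}$, the \emph{block} $\tau_n(j,e)$ is the word of length
$\ell_n$ with marks $1,1,0,e,0,\dots,0$ and first coordinates
\[
 \chi_n(j/K_{n+1}+i\beta_n),\qquad0\le i<\ell_n.
\]
We take $\ell_n$ so large that:
\begin{enumerate}
 \item[(i)] for all $b\in\Z/K_n\Z$, every block contains $(b,0)(b+m_n,0)$ and
 $(b,0)(b+m_n+1,0)$;
 \item[(ii)] $\tau_n$ is injective on letters;
 \item[(iii)] $\phi(N)\ge4^{n+7}$ for all $N\ge q_{n+1}$.
\end{enumerate}
Conditions (i) and (ii) can be met because every forward orbit of the rotation by
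$\beta_n$ is dense. For (i), the pair $(\chi_n(t),\chi_n(t+\beta_n))$ takes each of
the values $(b,b+m_n)$ and $(b,b+m_n+1)$ on a nonempty open arc, since
$K_n\beta_n\notin\Z$. For (ii), the marks determine $e$, and for $t\ne t'$ we have
$\chi_n(t+s)\ne\chi_n(t'+s)$ for all $s$ in a nonempty open arc.

\emph{Primitivity and recognizability.} By (i), every block of $\tau_{n+1}$
contains all the letters $(j,0)$. The block $\tau_n(j,0)$ contains all letters
with mark $0$ and begins with $(\lfloor j/2\rfloor,1)$. So every image under
$\tau_{n,n+2}$ contains all letters, and $\btau$ is primitive. In a concatenation
of blocks, two consecutive marks $1$ occur exactly at the beginnings of blocks.
With (ii), this shows that the decomposition in \eqref{eq:levels} is unique for
$m=n+1$, and by induction for all $m$. So $\btau$ is recognizable. There are at
least $q_n$ disjoint nonempty floors of level $n$, so $X$ is infinite.

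\emph{The eigenvalue.} Put $\rho_n(b,e)=b/K_n$ for $0\le b<K_n$. All heights of
level $n$ equal $q_n$. If $a'$ is the letter at position $i$ of $\tau_n(a)$, the
definition of $\chi_n$ gives $\|\rho_{n+1}(a)+i\beta_n-\rho_n(a')\|\le1/K_n$.
Hence $\Theta_n\le\sum_{j\ge n}1/K_j=2^{-n}$, and $\alpha\in E(X)$ by
Theorem~\ref{thm:main}.

\emph{Absence of coboundaries.} By (i), all right vertices of $\Gamma_n$ with mark
$0$ lie in one component. Each letter $(b,1)$ begins some block. It can therefore
follow the last letter of a block, which has mark $0$ and, by (i), can also be
followed by a letter with mark $0$. So there is only one class, and every
letter-coboundary of $X^{(n)}$ vanishes. The supremum in \eqref{eq:cob} is then
$\sup_{i\ge0}\|i\beta_n\|=1/2$.

\emph{Complexity.} Let $n\ge1$ and $q_n\le N<q_{n+1}$. Put
$L=\lceil N/q_n\rceil+1$. Then $L\le\ell_n+1$, $L\le3N/q_n$, and
$p_X(N)\le q_n\,p_{X^{(n)}}(L)$. A word of length $L$ of $X^{(n)}$ occurs at some
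position $0\le i<\ell_n$ in a concatenation of two blocks.

If $4\le i\le\ell_n-L$, all its marks are $0$ and its first coordinates are
$(\chi_n(t+k\beta_n))_{0\le k<L}$ for some $t\in\T$. As a function of $t$, this
word is constant on each of $K_nL$ half-open arcs covering $\T$. So there are at
most $K_nL$ such words. There are at most $L+3\le4L$ other values of $i$, and at
most $|\cA_{n+1}|^2=4^{n+3}$ pairs of blocks. Thus
\[
 p_{X^{(n)}}(L)\le(2^{n+1}+4^{n+4})L,\qquad\text{and so}\qquad
 p_X(N)\le4^{n+6}N\le N\phi(N),
\]
where the last inequality is (iii) at level $n-1$.
\end{proof}

\end{document}
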